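# Changing bases with periodic bumpless pipe dreams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weigandt expressed the transition matrices between Schubert and Grothendieck polynomials as counts of bumpless pipe dreams. We extend her theorems from the symmetric group to the affine symmetric group. The extension is torus-equivariant, and one formula with two K-theory parameters covers both directions. It gives cancellation-free rules for expanding K-$k$-Schur functions in $k$-Schur functions and conversely. In particular, affine stable Grothendieck polynomials expand in affine Schur functions with alternating signs. The proof uses a Yang–Baxter equation that tracks a bumpless pipe dream and its co-pipe dream simultaneously.

## 1. Introduction

### Previous results

Lenart [Len] and Lascoux [Las] found combinatorial rules for changing bases between Schubert and Grothendieck polynomials. Weigandt [W] proved that for $w\in S_n$,

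$$
\mathfrak G_w=\sum_v(-1)^{\ell(v)-\ell(w)}a_{wv}\,\mathfrak S_v,
\qquad
\mathfrak S_w=\sum_v b_{wv}\,\mathfrak G_v. \tag{1}
$$

Both coefficients count $n\times n$ bumpless pipe dreams (BPDs, introduced in [LLS1]) with permutation $w$ whose co-BPD has permutation $v$. For $a_{wv}$ the co-BPD must be reduced, and for $b_{wv}$ the BPD must be reduced. Weigandt also proved a back stable version of the first formula. Arroyo and Gregory [AG] characterized the permutations all of whose co-BPDs are reduced.

In affine type A, Lam, Schilling and Shimozono conjectured the corresponding sign patterns for the affine Grassmannian [LSS, Conjectures 7.20 and 7.21]. The best result I know is due to Bai and Guo [BG], who proved that K-$k$-Schur functions are $k$-Schur positive. Their proof is a positive recursion based on the Katalan functions of [BMS]. It treats one direction, for Grassmannian elements, non-equivariantly.

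### What is new

Theorem 1 is a BPD rule for all affine permutations, with equivariant parameters, between any two values of the K-theory parameter. It has three consequences.

- It gives a double, two-parameter form of (1) (Corollary 2).
- It gives both affine analogues of (1) (Corollary 3). One identifies the coefficients of Bai and Guo as numbers of tilings. The other proves sign alternation in the opposite direction, of which I know no earlier proof.
- It shows that pipe dreams and marked BPDs have the same joint distribution of permutation, co-permutation and column weight, with no reducedness assumption (Corollary 4).

Weigandt's proof descends from the longest permutation, which has no affine counterpart. We instead ascend from the identity using a Yang–Baxter equation. That method goes back to Fomin and Kirillov [FK] for Grothendieck polynomials, and was applied to coloured lattice models in [BS, BFHTW]. Our model carries two independent systems of labels.

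## 2. Statements

### 2.1. Schubert bases

Fix $n\ge2$. Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. The Coxeter generator $s_i$, for $i\in\mathbb Z/n$, exchanges $i+rn$ and $i+1+rn$ for all $r$. We have $s_iw>w$ if and only if $w^{-1}(i)<w^{-1}(i+1)$. The subgroup generated by $s_1,\dots,s_{n-1}$ is $S_n$.

Let $K=\mathbb Q(\alpha,\beta,y_1,\dots,y_n)$, with $y_{i+n}=y_i$ and $w(y_i)=y_{w(i)}$. Let $K[W]$ be the twisted group algebra, in which $wf=w(f)w$. Put

$$
\partial_i=\frac1{y_i-y_{i+1}}(1-s_i),\qquad A_i^\alpha=(1+\alpha y_i)\partial_i,
$$

so that

$$
s_i=1+\frac{y_{i+1}-y_i}{1+\alpha y_i}A_i^\alpha. \tag{2}
$$

These are rescaled Kostant–Kumar operators [KK]. They satisfy the braid relations and $(A_i^\alpha)^2=\alpha A_i^\alpha$. The product $A_w^\alpha$ along a reduced word is a nonzero multiple of $w$ plus Bruhat-lower terms. Hence $\{A_w^\alpha\}$ is a left $K$-basis of $K[W]$. Define $\xi^w_\alpha:W\to K$ by

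$$z=\sum_w\xi^w_\alpha(z)A_w^\alpha\qquad(z\in W).$$

At $\alpha=0$ these are the localized equivariant cohomology Schubert classes of the affine flag variety. At $\alpha=-1$ and $y_i=1-e^{-\varepsilon_i}$ they are the localized K-classes of Schubert structure sheaves [LSS, §§2–4]. The torus here does not include loop rotation.

### 2.2. Periodic BPDs

Cell $(i,j)$ lies in row $i$ and column $j$, in matrix coordinates. We draw a BPD in blue and superimpose Weigandt's co-BPD in green. Each side of a cell has a *type*.

- A north or south side has type $U$ (one blue strand going up) or $D$ (one green strand going down).
- A west or east side has type $1$ (one blue and one green strand, both going east) or $0$ (no strand).

There are six tiles. Adjacent tiles must agree on their common side.

| tile | W | S | E | N | blue | green |
|---|---|---|---|---|---|---|
| blank | 0 | D | 0 | D | none | N→S |
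| vertical | 0 | U | 0 | U | S→N | none |
| down-elbow ┌ | 0 | U | 1 | D | S→E | N→E |
| up-elbow ┘ | 1 | D | 0 | U | W→N | W→S |
| cross | 1 | U | 1 | U | crossing | W→E |
| horizontal | 1 | D | 1 | D | W→E | crossing |

A *labelling* assigns an integer to each strand on each side, subject to the local rules of [W]. A strand keeps its label through a tile unless that tile is a crossing of its colour. At such a crossing, let $p$ enter from the west and $q$ enter vertically. Then $\min(p,q)$ leaves to the east and $\max(p,q)$ leaves vertically. The crossing is *redundant* if $p\ge q$.

For $w,v\in W$, let $\mathcal B(w,v)$ be the set of labelled tilings of $\mathbb Z^2$ satisfying the following conditions.

- **(B1)** Translation by $(n,n)$ preserves the tiles and adds $n$ to every label.
- **(B2)** For $i-j\gg0$, cell $(i,j)$ is vertical, with blue label $j$.
- **(B3)** For $j-i\gg0$, cell $(i,j)$ is horizontal. Its west and east sides have blue label $w(i)$ and green label $v(i)$. Its north and south sides have green label $j$.

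A tiling has at most one such labelling (Lemma 5), so we are counting tilings. Set

$$
\gamma=-\beta,\qquad t_j=\frac{1+\beta y_j}{1+\alpha y_j},\qquad
e_j=\alpha t_j+\gamma=\frac{\alpha-\beta}{1+\alpha y_j}.
$$

In any $n$ consecutive columns of $B$, let $r(B)$, $\check r(B)$ and $u(B)$ count the redundant blue crossings, the redundant green crossings and the up-elbows. Taking products over the same columns, define

$$
\operatorname{wt}(B)=\alpha^{r(B)}\gamma^{\check r(B)}
\prod_{(i,j)\text{ blank}}t_j\prod_{(i,j)\text{ up-elbow}}e_j,
\qquad
C_{wv}=\sum_{B\in\mathcal B(w,v)}\operatorname{wt}(B).
$$

**Theorem 1.** *For every $v\in W$, the set $\bigcup_w\mathcal B(w,v)$ is finite and*

$$A_v^\beta=\sum_{w\in W}C_{wv}A_w^\alpha .$$

*Equivalently, $\xi_\alpha^w=\sum_v C_{wv}\,\xi_\beta^v$ for every $w\in W$.*

**Example.** Let $n=2$. A direct computation gives

$$A^\beta_{s_1s_0}=t_1^2A^\alpha_{s_1s_0}+t_1e_0A^\alpha_{s_0}.$$

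We list elbows modulo $(2,2)$. The first term comes from the tiling with down-elbows at $(0,2),(1,-1)$. The second comes from the tiling with down-elbows at $(0,-1),(0,2),(1,0)$ and an up-elbow at $(0,0)$.

Some periodic tilings admit no labelling. Take down-elbows at $(0,-2),(0,1),(1,2)$ and an up-elbow at $(0,0)$. The blue strands trace out $s_0$. However, a green strand runs from $(0,-2)$ to its translate $(2,0)$ without meeting a green crossing, which is incompatible with (B1). This tiling is not counted.

### 2.3. Consequences

For $w\in S_n$, the double Grothendieck polynomials $\mathfrak G_w^\alpha(x;y)$ are determined by

$$
\mathfrak G^\alpha_{w_0}=\prod_{i+j\le n}\frac{x_i-y_j}{1+\alpha y_j},
\qquad
\pi_i^\alpha\mathfrak G^\alpha_w=
\begin{cases}\mathfrak G^\alpha_{ws_i}&ws_i<w,\\-\alpha\mathfrak G^\alpha_w&ws_i>w.\end{cases}
\tag{3}
$$

Here $\pi_i^\alpha f=\partial_i^x((1+\alpha x_{i+1})f)$, and $\partial_i^x$ is the divided difference in $x_i,x_{i+1}$. At $\alpha=0$ these are the double Schubert polynomials. At $\alpha=-1$ and $y=0$ they are the $\mathfrak G_w$ of (1).

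**Corollary 2.** *For $w\in S_n$,*

$$\mathfrak G_w^\alpha(x;y)=\sum_B\operatorname{wt}(B)\,\mathfrak G^\beta_{\delta(\check B)}(x;y).$$

*The sum is over all $n\times n$ BPDs $B$ with permutation $w$, and $\delta(\check B)$ is the permutation of the co-BPD.*

An $n\times n$ BPD or co-BPD is reduced exactly when it has no redundant crossing. So (1) is the case $y=0$, with $(\alpha,\beta)=(-1,0)$ or $(0,-1)$.

For $J\subsetneq\mathbb Z/n$, let $d_J$ be the product of the $s_j$ with $j\in J$, where $s_{j+1}$ is to the left of $s_j$ whenever both occur. Writing $*$ for the Demazure product, define

$$
G_w^\alpha(x_1,\dots,x_m;y)=
\sum_{d_{J_1}*\cdots*d_{J_m}=w}
\alpha^{\sum_r|J_r|-\ell(w)}
\prod_{r=1}^m\prod_{j\in J_r}\frac{x_r-y_{j-r+1}}{1+\alpha y_{j-r+1}}. \tag{4}
$$

Setting $y=0$ and letting $m\to\infty$ gives Lam's affine Stanley function $F_w$ at $\alpha=0$, and the affine stable Grothendieck polynomial $G_w$ at $\alpha=-1$ [Lam1, LSS].

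Let $k=n-1$, and let $W^0$ be the set of $w\in W$ with no right descent other than $s_0$. The $F_w$ with $w\in W^0$ are the affine Schur functions. The $k$-Schur functions $s_w^{(k)}$ and the K-$k$-Schur functions $g_w^{(k)}$ are the bases of $\mathbb Z[h_1,\dots,h_k]$ dual, under the Hall pairing, to $\{F_w\}_{w\in W^0}$ and $\{G_w\}_{w\in W^0}$ respectively [Lam2, LSS].

For $w,v\in W$, put

$$
a_{wv}=\#\{B\in\mathcal B(w,v):\check r(B)=0\},\qquad
b_{wv}=\#\{B\in\mathcal B(w,v):r(B)=0\}.
$$

**Corollary 3.** *For every $w\in W$ we have $G^\alpha_w(x;y)=\sum_vC_{wv}G_v^\beta(x;y)$, and*

$$
G_w=\sum_v(-1)^{\ell(v)-\ell(w)}a_{wv}F_v,\qquad F_w=\sum_vb_{wv}G_v. \tag{5}
$$

*If $w\in W^0$, only elements $v\in W^0$ occur. For $v\in W^0$,*

$$
g_v^{(k)}=\sum_{w\in W^0}b_{wv}\,s_w^{(k)},\qquad
s_v^{(k)}=\sum_{w\in W^0}(-1)^{\ell(v)-\ell(w)}a_{wv}\,g_w^{(k)}. \tag{6}
$$

Every $F_v$ is a nonnegative sum of affine Schur functions [Lam2]. Therefore (5) shows that every $G_w$, Grassmannian or not, expands in affine Schur functions with signs alternating by degree.

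A pipe dream is a subset $P\subseteq\{(i,j):i,j\ge1,\ i+j\le n\}$. Let $\delta(P)$ and $\delta(\check P)$ be its permutation and co-permutation, as in [W, §4].

**Corollary 4.** *For $w,v\in S_n$ and indeterminates $t_j$,*

$$
\sum_{\substack{\delta(P)=w\\ \delta(\check P)=v}}\ \prod_{(i,j)\in P}t_j
=\sum_B\ \prod_{(i,j)\text{ blank}}t_j\prod_{(i,j)\text{ up-elbow}}(1+t_j),
$$

*where $B$ runs over the $n\times n$ BPDs with permutation $w$ and co-permutation $v$.*

The part of degree $\ell(w)$ follows from Weigandt's theorem that the Gao–Huang bijection preserves co-permutations. The identity summed over $v$ has a bijective proof in [HSY]. Our proof of the full identity is algebraic.

## 3. The structure of labelled tilings

At a nonredundant crossing, join the strands straight through. At a redundant crossing, join them as two touching elbows. This divides the strands of each colour into *paths* of constant label. Blue paths move north and east, and green paths move south and east. Two paths of one colour share a cell only at a crossing of that colour. We then say that they *meet*.

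A band $|i-j|\le N$ contains finitely many sides up to translation. By (B1), a path cannot pass through two translates of the same side. Each path therefore has only finitely many sides in the band. Outside a wide enough band, all paths are straight.

It follows that each integer $c$ labels exactly one path of each colour. The blue path comes from the far south in column $c$ and ends in row $w^{-1}(c)$. The green path comes from the far north in column $c$ and ends in row $v^{-1}(c)$.

**Lemma 5.**

1. *A tiling has at most one labelling belonging to $\bigcup_{w,v}\mathcal B(w,v)$.*
2. *For fixed $v$, the set $\bigcup_w\mathcal B(w,v)$ is finite. Moreover $C_{w,\mathrm{id}}=\delta_{w,\mathrm{id}}$.*
3. *For $v\in S_n$, restriction to $[1,n]^2$ is a weight-preserving bijection from $\mathcal B(w,v)$ to the set of $n\times n$ BPDs with permutation $w$ and co-permutation $v$.*

*Proof.* (1) Fix $c$. Replace every label by $1$ if it is at least $c$, and by $0$ otherwise. The local rules still hold. Since paths move weakly east, all sides of cells in columns $j<c$ receive $0$.

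In a column $j\ge c$, the strands entering from the far north and far south receive $1$. These values and the values on the west sides determine all values in that column. By induction on $j$, the tiling determines all the values. Since $c$ is arbitrary, it determines the labels.

(2) Call a cell *plain* if it is horizontal and its green crossing is nonredundant. Call the cells $(i,v(i))$ *dots*. We claim:

- (a) every nonvertical cell is weakly northeast of a dot;
- (b) every nonplain cell is weakly southwest of a dot.

A nonvertical cell lies on a green path, say with label $c$. That path stays in columns $\ge c$ and rows $\le v^{-1}(c)$. This proves (a).

For (b), consider the nonplain cells weakly northeast of a given nonplain cell. By (B3) we can choose one, $(i,j)$, with $j-i$ maximal. All cells above it in its column and to its right in its row are plain. So green label $j$ enters it from the north, and green label $v(i)$ leaves it to the east. It is either a down-elbow or a redundant green crossing. In both cases the label entering from the north leaves to the east. Thus $v(i)=j$, proving (b).

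Let $N=\max_i|v(i)-i|$. By (a) and (b), the tiling is fixed outside the band $|i-j|\le N$. Periodicity and part (1) give finiteness. If $v=\mathrm{id}$, then $N=0$ and the diagonal cells must be down-elbows. This tiling has $w=\mathrm{id}$ and weight $1$.

(3) Here all dots lie in the diagonal blocks $[rn+1,rn+n]^2$. By (a) and (b), all cells southwest of these blocks are vertical and all cells northeast of them are plain. Thus $[1,n]^2$ has the boundary types and incoming labels of an ordinary BPD and its co-BPD. Conversely, every $n\times n$ BPD extends periodically in this way. The cells outside the blocks have weight $1$. ∎

From here through Section 5, $k$ denotes an arbitrary integer and $s=s_k$. Define $\mathcal B^S(w,v)$ by replacing the label $j$ in (B2) with $s(j)$. Define $\mathcal B^N(w,v)$ by making the same replacement in (B3). Let $C^S_{wv}$ and $C^N_{wv}$ be the corresponding sums of weights. The decomposition into paths applies to these sets too.

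**Lemma 6.** *These sets are finite, and*

$$
C^S_{wv}=\begin{cases}C_{sw,v}+\alpha C_{wv}&sw<w,\\0&sw>w,\end{cases}
\qquad
C^N_{wv}=\begin{cases}C_{w,sv}+\gamma C_{wv}&sv>v,\\0&sv<v.\end{cases}
$$

*Proof.* Consider the blue paths labelled $k$ and $k+1$. Exchange their labels up to their first meeting, or along their entire length if they never meet. Do the same for all translates of this pair.

Labels change only within the disjoint intervals $\{k+rn,k+1+rn\}$. So at every crossing other than one of these first meetings, the relative order of the two incoming labels is unchanged. At a first meeting the two inputs are exchanged and the outputs are unchanged. The local rules therefore still hold. The operation is its own inverse, and gives a bijection

$$\bigcup_w\mathcal B(w,v)\longleftrightarrow\bigcup_w\mathcal B^S(w,v).$$

Start with an element of $\mathcal B(w,v)$. Path $k$ begins on the northwest side of path $k+1$. There are two cases.

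- *The paths never meet.* Then path $k$ ends in the higher row, so $sw>w$. The operation replaces $w$ by $sw$ and preserves the weight.
- *The paths meet.* At their last meeting $k+1$ leaves to the north, so it ends in the higher row and $sw<w$. At their first meeting $k$ enters from the west, and the operation makes this crossing redundant. It preserves $w$ and multiplies the weight by $\alpha$.

This proves the first formula.

Now apply the same operation to green paths. Path $k$ begins on the southwest side of path $k+1$. If they never meet, path $k$ ends in the lower row, so $sv<v$. The operation then replaces $v$ by $sv$ and preserves the weight. If they meet, $k$ leaves their last meeting to the east, so $sv>v$. The operation then preserves $v$ and multiplies the weight by $\gamma$. This proves the second formula.

Finiteness follows from these bijections and Lemma 5. ∎

## 4. A Yang–Baxter equation

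Write $t=t_k$, $t'=t_{k+1}$, $e=e_k$, $e'=e_{k+1}$ and $\Delta=t'-t$. On the $K$-vector space spanned by ordered pairs of integers, define

$$
\sigma(p,q)=\begin{cases}(q,p)&p<q,\\ \alpha\,(p,q)&p\ge q,\end{cases}
\qquad
\tau(p,q)=\begin{cases}(q,p)&p<q,\\ \gamma\,(p,q)&p\ge q.\end{cases}
$$

These are the weighted blue and green crossings, with inputs ordered (west, vertical) and outputs ordered (vertical, east).

On longer words, let $\sigma_i$ and $\tau_i$ act in positions $i,i+1$. Then $\sigma_i^2=\alpha\sigma_i$ and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Indeed, after each word $\mathbf p$ is rescaled by $\alpha^{\#\{a<b\,:\,p_a<p_b\}}$, the operator $\sigma_i/\alpha$ simply sorts two adjacent entries. The same relations hold for $\tau$, with $\gamma$ in place of $\alpha$.

Put

$$R_U=e+\Delta\sigma,\qquad R_D=\frac{te'+\Delta\tau}{t'}.$$

Since $e=\alpha t+\gamma$ and $e'=\alpha t'+\gamma$, we have

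$$
e+\alpha\Delta=e',\qquad te'+\gamma\Delta=t'e,\qquad
R_U\sigma=e'\sigma,\qquad R_D\tau=e\tau. \tag{7}
$$

Introduce an auxiliary piece $R$ with two south sides and two north sides. Its weights are

$$
R=\begin{pmatrix}R_U&0&0&0\\0&e&0&0\\0&\Delta&e'&0\\0&0&0&R_D\end{pmatrix}.
$$

Rows give the south types and columns give the north types, both in the order $UU,UD,DU,DD$. The entry $R_U$ maps south labels to north labels, and $R_D$ maps north labels to south labels. In the mixed cases, each colour keeps its label.

**Lemma 7.** *Fix all types and labels on the outer boundary. The following configurations have the same total weight:*

- *a row of two cells with parameters $(t,t')$, with $R$ attached below;*
- *a row of two cells with parameters $(t',t)$, with $R$ attached above.*

*Proof.* For each colour, list the incoming strands with the west one first, followed by the vertical ones from left to right. List the outgoing strands with the vertical ones first, from left to right, followed by the east one. With these orders, a crossing acts by $\sigma$ or $\tau$ on adjacent letters, and every other tile acts by a scalar.

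Let $L_{ab}$ be the matrix of the two-cell row with parameters $(t,t')$, west type $a$ and east type $b$. Index it as we indexed $R$. The table of tiles gives

$$
L_{00}=\begin{pmatrix}1&0&0&0\\0&t'&e'&0\\0&0&t&0\\0&0&0&tt'\end{pmatrix},
\qquad
L_{01}=\begin{pmatrix}0&1&\sigma&0\\0&0&0&\tau\\0&0&0&t\\0&0&0&0\end{pmatrix},
$$

$$
L_{10}=\begin{pmatrix}0&0&0&0\\e'\sigma&0&0&0\\e&0&0&0\\0&et'&e'\tau&0\end{pmatrix},
\qquad
L_{11}=\begin{pmatrix}\sigma_2\sigma_1&0&0&0\\0&\sigma\tau&0&0\\0&e&\sigma\tau&0\\0&0&0&\tau_2\tau_1\end{pmatrix}.
$$

Let $\bar L_{ab}$ be obtained by exchanging $t\leftrightarrow t'$ and $e\leftrightarrow e'$.

Three strands of one colour occur only in the first and last diagonal entries for $ab=11$. The required identities there are

$$
\sigma_2\sigma_1(e+\Delta\sigma_2)=(e+\Delta\sigma_1)\sigma_2\sigma_1,
\qquad
(te'+\Delta\tau_1)\tau_2\tau_1=\tau_2\tau_1(te'+\Delta\tau_2).
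$$

Both follow from the braid relations.

Every other entry involves at most two strands of each colour. The operators $\sigma$ and $\tau$ commute, since they act on different colours. So it remains to check $RL_{ab}=\bar L_{ab}R$ by ordinary matrix multiplication. By (7), both products equal the following matrices, for $ab=00,01,10,11$ respectively:

$$
\begin{pmatrix}R_U&0&0&0\\0&et'&ee'&0\\0&\Delta t'&e't'&0\\0&0&0&tt'R_D\end{pmatrix},
\qquad
\begin{pmatrix}0&R_U&e'\sigma&0\\0&0&0&e\tau\\0&0&0&t'R_D\\0&0&0&0\end{pmatrix},
$$

$$
\begin{pmatrix}0&0&0&0\\ee'\sigma&0&0&0\\e'R_U&0&0&0\\0&et'R_D&ee'\tau&0\end{pmatrix},
\qquad
\begin{pmatrix}*&0&0&0\\0&e\sigma\tau&0&0\\0&\Delta\sigma\tau+ee'&e'\sigma\tau&0\\0&0&0&*\end{pmatrix}.
$$

The starred entries are the two already treated. ∎

## 5. Proof of Theorem 1

**Lemma 8.** *For all $w,v\in W$,*

$$
e\,C_{wv}+\Delta\,C^S_{wv}=\frac{te'}{t'}\,s(C_{wv})+\frac{\Delta}{t'}\,s(C^N_{wv}). \tag{8}
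$$

*Proof.* Let $\Sigma$ be the strip formed by columns $k$ and $k+1$. Since $n\ge2$, its translates have disjoint interiors. The *exterior* of a labelled tiling consists of the tiles outside these strips, together with the types and labels of all sides not interior to a strip.

The sets $\mathcal B(w,v)$, $\mathcal B^S(w,v)$ and $\mathcal B^N(w,v)$ are finite. Choose $M$ so that, in all their elements, the cells of $\Sigma$ in rows $|i|>M$ have their prescribed asymptotic form. Enlarge $M$ so that $v(i)<k$ for $i<-M$.

Fix an exterior $E$ occurring in one of the three sets. It prescribes the west and east boundaries of the rectangle $[-M,M]\times\{k,k+1\}$. Consider the labelled fillings of this rectangle with bottom type $UU$, top type $DD$, and labels $(k,k+1)$ at both bottom and top. Extend each filling by straight strands and then by periodicity. This is a bijection onto the elements of $\mathcal B(w,v)$ with exterior $E$.

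Using bottom labels $(k+1,k)$ gives the elements of $\mathcal B^S(w,v)$ with exterior $E$ instead. Using top labels $(k+1,k)$ gives those of $\mathcal B^N(w,v)$. Let $Z,Z^S,Z^N$ be the total weights of the three kinds of filling.

Attach $R$ below the rectangle. Give the outer bottom type $UU$ and the outer top type $DD$, both with labels $(k,k+1)$. Since $\sigma(k,k+1)=(k+1,k)$, the total weight is $eZ+\Delta Z^S$.

Use Lemma 7 to move $R$ upward through all $2M+1$ rows. This exchanges $t$ and $t'$ in the rectangle. Since $\tau(k,k+1)=(k+1,k)$, the total weight is now

$$\frac{te'\,s(Z)+\Delta\,s(Z^N)}{t'}.$$

The weight of $E$ involves neither $y_k$ nor $y_{k+1}$, so it is fixed by $s$. Multiply by this weight and sum over $E$. ∎

*Proof of Theorem 1.* Put $\Phi_v=\sum_wC_{wv}A_w^\alpha$. By Lemma 5 this is a finite sum, and $\Phi_{\mathrm{id}}=1$. It suffices to prove that $\Phi_{sv}=A_k^\beta\Phi_v$ whenever $sv>v$.

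Assume $sv>v$. By Lemma 6 and (7), the right side of (8) equals $e\,s(C_{wv})+(\Delta/t')\,s(C_{w,sv})$. Also

$$
\frac\Delta e=\frac{y_k-y_{k+1}}{1+\alpha y_{k+1}},\qquad
\frac\Delta{et'}=\frac{y_k-y_{k+1}}{1+\beta y_{k+1}}.
$$

Divide (8) by $e$ and apply $s$. This gives

$$
s(C_{wv})+\frac{y_{k+1}-y_k}{1+\alpha y_k}\,s(C^S_{wv})
=C_{wv}+\frac{y_{k+1}-y_k}{1+\beta y_k}\,C_{w,sv}. \tag{9}
$$

On the other hand, by (2), the product $s\Phi_v$ in $K[W]$ is

$$
s\Phi_v=\sum_z s(C_{zv})\Bigl(1+\frac{y_{k+1}-y_k}{1+\alpha y_k}A_k^\alpha\Bigr)A_z^\alpha.
$$

The product $A_k^\alpha A_z^\alpha$ equals $A_{sz}^\alpha$ if $sz>z$, and $\alpha A_z^\alpha$ otherwise. By the first formula of Lemma 6, the coefficient of $A_w^\alpha$ in $s\Phi_v$ is therefore the left side of (9). Hence

$$s\Phi_v=\Phi_v+\frac{y_{k+1}-y_k}{1+\beta y_k}\,\Phi_{sv}.$$

Equation (2), with $\beta$ in place of $\alpha$, now gives $\Phi_{sv}=A_k^\beta\Phi_v$. Thus $\Phi_v=A_v^\beta$ for all $v$.

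Comparing coefficients, we obtain the implication

$$
\sum_wf_wA^\alpha_w=\sum_vf'_vA^\beta_v
\quad\Longrightarrow\quad f_w=\sum_vC_{wv}f'_v. \tag{10}
$$

Applying it to each group element $z$ gives $\xi^w_\alpha=\sum_vC_{wv}\xi^v_\beta$. ∎

**Lemma 9.** *Let $B\in\mathcal B(w,v)$. Then*

$$r(B)+\check r(B)+u(B)=\ell(v)-\ell(w),$$

*and every right descent of $v$ is a right descent of $w$.*

*Proof.* Every weight is positive at $y=0$, $\alpha=\gamma=1$. So no nonempty sum of weights vanishes.

Give each $y_i$ degree $1$, and give $\alpha$ and $\beta$ degree $-1$. Then $A_w^\alpha$ and $A_w^\beta$ have degree $-\ell(w)$. By Theorem 1, $C_{wv}$ is homogeneous of degree $\ell(w)-\ell(v)$. The weight of $B$ is homogeneous of degree $-r(B)-\check r(B)-u(B)$. This proves the first claim.

Suppose $vs_i<v$. Since $\partial_i^2=0$, we have $A_v^\beta\partial_i=0$. Likewise $A_z^\alpha\partial_i=0$ whenever $zs_i<z$. Theorem 1 therefore gives

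$$\sum_{z:\,zs_i>z}C_{zv}A_z^\alpha\partial_i=0.$$

The elements $A_z^\alpha\partial_i$ in this sum have distinct leading terms $zs_i$, so they are linearly independent. Thus $C_{zv}=0$, and $\mathcal B(z,v)$ is empty, whenever $zs_i>z$. ∎

## 6. Proofs of the corollaries

We adjoin the $x$ variables to $K[W]$ as central variables. Substitutions for them are always made in coefficients written on the left. For Corollaries 2 and 3 we show that a generating function is independent of $\alpha$ and then apply (10).

We use two standard facts about double Grothendieck polynomials. The first is $\mathfrak G_w^\alpha(y;y)=\delta_{w,\mathrm{id}}$. The second is the pipe dream formula [FK]:

$$
\mathfrak G_w^\alpha(x;y)=\sum_{\delta(P)=w}\alpha^{|P|-\ell(w)}\prod_{(i,j)\in P}\frac{x_i-y_j}{1+\alpha y_j}. \tag{11}
$$

### Proof of Corollary 2

Let $Z^\alpha(x)=\sum_{w\in S_n}\mathfrak G_w^\alpha(x;y)A_w^\alpha$. Since $\pi_i^\alpha+\alpha=(1+\alpha x_i)\partial_i^x$, equation (3) gives

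$$
Z^\alpha(\dots,x_{i+1},x_i,\dots)=Z^\alpha(x)+\frac{x_{i+1}-x_i}{1+\alpha x_i}Z^\alpha(x)A_i^\alpha.
$$

For $z\in W$, equation (2) gives

$$
zs_i=z+\frac{y_{z(i+1)}-y_{z(i)}}{1+\alpha y_{z(i)}}\,zA_i^\alpha. \tag{12}
$$

Since $Z^\alpha(y)=1$, induction on length shows that $Z^\alpha(y_{z(1)},\dots,y_{z(n)})=z$ for all $z\in S_n$.

Thus the coefficients of $Z^\alpha(x)-Z^\beta(x)$ in the basis $W$ vanish at all $n!$ permutations of $y$. By (11), they lie in the $K$-span of the monomials $x_1^{c_1}\cdots x_n^{c_n}$ with $c_i\le n-i$. These $n!$ monomials generate $K[x]$ as a module over the symmetric polynomials. They therefore span the functions on those $n!$ points, and so form a basis of that space.

It follows that $Z^\alpha=Z^\beta$. Now apply (10) and Lemma 5(3). ∎

### Proof of Corollary 3

We use elements that normalize the scalars, an idea from Peterson's subalgebra (see [Lam2, LSS]). For a single variable $x$, put

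$$
H^\alpha(x)=\sum_{J\subsetneq\mathbb Z/n}\ \prod_{j\in J}\frac{x-y_j}{1+\alpha y_j}\,A^\alpha_{d_J},
\qquad c_i=s_{i-1}s_{i-2}\cdots s_{i-n+1}.
$$

For $i-n<j<i$, the element $z=s_{i-1}\cdots s_{j+1}$ satisfies $z(j+1)=i$ and $z(j)=j$. So (12) reads

$$zs_j=z+\frac{y_i-y_j}{1+\alpha y_j}\,zA_j^\alpha.$$

Applying this for $j=i-1,\dots,i-n+1$ gives $c_i=H^\alpha(y_i)$, because the terms of $H^\alpha(y_i)$ with $i\in J$ vanish. Since $H^\alpha$ has degree at most $n-1$ in $x$, Lagrange interpolation gives

$$
H^\alpha(x)=\sum_{i=1}^n\ \prod_{\substack{1\le j\le n\\ j\ne i}}\frac{x-y_j}{y_i-y_j}\;c_i.
$$

In particular, $H=H^\alpha$ is independent of $\alpha$.

Every $c_i$ sends $y_j$ to $y_{j-1}$. Hence moving a scalar from the right of $H(x)$ to its left lowers all $y$ indices by one. By induction on $m$ and definition (4),

$$H(x_1)\cdots H(x_m)=\sum_wG_w^\alpha(x_1,\dots,x_m;y)A_w^\alpha.$$

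The same holds with $\beta$ in place of $\alpha$, so (10) gives $G_w^\alpha=\sum_vC_{wv}G_v^\beta$.

The only denominators in this identity are products of factors $1+\alpha y_j$ and $1+\beta y_j$. We may therefore set $y=0$, where

$$\operatorname{wt}(B)=\alpha^{r(B)}(-\beta)^{\check r(B)}(\alpha-\beta)^{u(B)}.$$

At $(\alpha,\beta)=(0,-1)$ this gives $C_{wv}=b_{wv}$. At $(\alpha,\beta)=(-1,0)$, Lemma 9 gives $C_{wv}=(-1)^{\ell(v)-\ell(w)}a_{wv}$. Only finitely many $v$ contribute in each degree, so letting $m\to\infty$ proves (5).

If $w\in W^0$, Lemma 9 shows that only $v\in W^0$ occur. Pairing (5) with $s_v^{(k)}$ and $g_v^{(k)}$ gives

$$
\langle s_v^{(k)},G_w\rangle=(-1)^{\ell(v)-\ell(w)}a_{wv},\qquad
\langle g_v^{(k)},F_w\rangle=b_{wv}.
$$

By duality, this is (6). ∎

**Remark.** The same argument applies to $H(x_1)\cdots H(x_m)Z^\alpha(x')$. At $y=0$ its coefficient of $A_w^\alpha$ is

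$$
\sum_{\substack{z\in W,\ z'\in S_n\\ z*z'=w}}\alpha^{\ell(z)+\ell(z')-\ell(w)}\,G_z^\alpha(x;0)\,\mathfrak G_{z'}^\alpha(x';0).
$$

At $\alpha=0$ and $\alpha=-1$, these are the affine Schubert and Grothendieck polynomials given by the coproduct formula of [LLS2]. So (5) holds for them too, with the same coefficients.

### Proof of Corollary 4

We use Knutson's co-transition recurrence in the form proved in [W, §5.3 and §6.1]. For each $w\ne w_0$ in $S_n$, there are a cell $(i,j)$ with $i+j\le n$ and a set $\Omega\subseteq S_n$ of permutations greater than $w$, with these properties:

1. $ws_i>w$.
2. The map $P\mapsto Q=P\sqcup\{(i,j)\}$ is a bijection from the pipe dreams of $w$ to the pipe dreams of the elements of $\Omega$.
3. If $v=\delta(\check Q)$, then $\delta(\check P)$ is the shorter of $v$ and $vs_i$.

We claim that

$$
\mathfrak G_w^\alpha=\sum_{\delta(P)=w}
\alpha^{|P|-\ell(w)}\,\gamma^{\ell(\delta(\check P))-|P|}
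\Bigl(\prod_{(a,b)\in P}t_b\Bigr)\mathfrak G^\beta_{\delta(\check P)}. \tag{13}
$$

For $w=w_0$ there is one pipe dream, its co-permutation is $w_0$, and (13) follows from (3). We proceed by downward induction. Property 2 and (11) give

$$
\frac{x_i-y_j}{1+\alpha y_j}\,\mathfrak G_w^\alpha=\sum_{z\in\Omega}\alpha^{\ell(z)-\ell(w)-1}\mathfrak G_z^\alpha.
$$

Apply $\pi_i^\beta$ to both sides. By property 1, $\mathfrak G_w^\alpha$ is symmetric in $x_i,x_{i+1}$. Since $\pi_i^\beta(x_i-y_j)=1+\beta y_j$, the left side becomes $t_j\mathfrak G_w^\alpha$.

On the right side, expand each $\mathfrak G_z^\alpha$ by the induction hypothesis. By (3),

$$\pi_i^\beta\mathfrak G_v^\beta=\gamma^{\ell(v')-\ell(v)+1}\mathfrak G_{v'}^\beta,$$

where $v'$ is the shorter of $v$ and $vs_i$. Divide by $t_j$ and use properties 2 and 3, with $|Q|=|P|+1$. This proves (13).

The polynomials $\mathfrak G_v^\beta$ are linearly independent over $K$, so their coefficients in (13) and in Corollary 2 agree. Set $\alpha=\gamma=1$ in this equality. Then $e_j=1+t_j$, and the elements $t_j=(1-y_j)/(1+y_j)$ are algebraically independent. This gives the stated identity. ∎

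## References

- **[AG]** J. Arroyo and A. Gregory, *Permutations with only reduced co-BPDs*, arXiv:2512.24361.
- **[BG]** H. Bai and P. L. Guo, *K-k-Schur functions are k-Schur positive*, arXiv:2610.01708.
- **[BMS]** J. Blasiak, J. Morse and G. H. Seelinger, *K-theoretic Catalan functions*, arXiv:2010.01759.
- **[BFHTW]** B. Brubaker, C. Frechette, A. Hardt, E. Tibor and K. Weber, *Frozen pipes: lattice models for Grothendieck polynomials*, Algebr. Comb. 6 (2023), 789–833.
- **[BS]** V. Buciumas and T. Scrimshaw, *Double Grothendieck polynomials and colored lattice models*, arXiv:2007.04533.
- **[FK]** S. Fomin and A. N. Kirillov, *Grothendieck polynomials and the Yang–Baxter equation*, Formal Power Series and Algebraic Combinatorics, DIMACS (1994), 183–189.
- **[HSY]** D. Huang, M. Shimozono and T. Yu, *Marked bumpless pipedreams and compatible pairs*, arXiv:2407.18160.
- **[KK]** B. Kostant and S. Kumar, *T-equivariant K-theory of generalized flag varieties*, J. Differential Geom. 32 (1990).
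- **[Lam1]** T. Lam, *Affine Stanley symmetric functions*, Amer. J. Math. 128 (2006).
- **[Lam2]** T. Lam, *Schubert polynomials for the affine Grassmannian*, J. Amer. Math. Soc. 21 (2008).
- **[LLS1]** T. Lam, S. J. Lee and M. Shimozono, *Back stable Schubert calculus*, Compos. Math. 157 (2021), 883–962.
- **[LLS2]** T. Lam, S. J. Lee and M. Shimozono, *On the coproduct in affine Schubert calculus*, arXiv:1906.08118.
- **[LSS]** T. Lam, A. Schilling and M. Shimozono, *K-theory Schubert calculus of the affine Grassmannian*, Compos. Math. 146 (2010); arXiv:0901.1506.
- **[Las]** A. Lascoux, *Schubert & Grothendieck: un bilan bidécennal*, Sém. Lothar. Combin. 50 (2003/04).
- **[Len]** C. Lenart, *Noncommutative Schubert calculus and Grothendieck polynomials*, Adv. Math. 143 (1999).
- **[W]** A. Weigandt, *Changing bases with pipe dream combinatorics*, arXiv:2506.07306.
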